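\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cb}{\mathcal{C}_{\partial}}
\newcommand{\Ccl}{\overline{\mathcal{C}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cS}{\check\Sigma}
\newcommand{\cC}{\check C}
\newcommand{\cX}{\check X}

\begin{document}

\title[The homology of multisections from both ends]{The homology of $4$--manifold multisections\\ from both ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moussard and Schirmer computed the twisted homology, torsion and intersection forms of a multisected $4$--manifold from a diagram, by means of three complexes of free modules: an absolute one, a relative one, and one for closed manifolds. We obtain the three complexes by a single short argument. Removing one or two balls turns the manifold into a cobordism in which every piece of the multisection is a compression body over each of the two ends. One end provides cells, and the other determines their chain complex. No normal form for Heegaard diagrams is needed.
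\end{abstract}

\maketitle

\section{Introduction and main results}

Gay and Kirby \cite{GK} showed that a compact connected oriented smooth $4$--manifold can be cut into three $1$--handlebodies arranged around a surface, and Islambouli and Naylor \cite{IN} allowed any number of handlebodies. Such a decomposition is recorded by curves on the surface, from which one would like to read the algebraic topology of the manifold. For closed trisected manifolds, this was done over $\Z$ by Feller, Klug, Schirmer and Zemke \cite{FKSZ}, and with twisted coefficients, torsion included, by Florens and Moussard \cite{FM}. Lambert-Cole \cite{LC} interpreted the untwisted complex as a \v Cech complex, and Tanimoto \cite{Ta1} treated manifolds with connected boundary. Moussard and Schirmer \cite{MS} extended these computations to multisections, with or without boundary, and to coefficients in any commutative ring. We give a simpler proof of their main theorems. Our comparisons and numbered references concern the 2021 arXiv version of their paper.

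The absolute, relative and closed cases occupy three sections of \cite{MS}. In each one, the manifold, punctured if necessary, is retracted onto a CW--complex, the chain modules are identified through long exact sequences, and their freeness is the object of a further lemma. The relative case calls for new systems of disks and balls, and for a rank count based on the non-degeneracy of the intersection form. The freeness lemma \cite[Lemma~3.12]{MS} and the bases for the torsion use the standard form of two consecutive curve systems, which rests on Haken's lemma and on Waldhausen's theorem on Heegaard splittings of $S^3$, see \cite[Section~3]{Ta2}.

Our proof relies on a symmetry. The handlebodies of a multisection are subject to two conditions: they are $1$--handlebodies, and they are compression bodies over the boundary of the manifold. Once a ball is removed, the first condition says that they are compression bodies over the new boundary sphere. The two conditions thus become one and the same, imposed at the two ends of a cobordism (Lemma~\ref{lem:ends}). Either end provides a cell structure. The other end shows that the cellular complex of each handlebody is exact above degree one, and this determines the modules and differentials at once (Proposition~\ref{prop:complex}). Exchanging the ends exchanges absolute and relative homology, and a closed manifold is the case where both ends are spheres.

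Several ingredients are borrowed. The filtration by the dimension of the pieces and the idea of removing a ball come from \cite{FM}; that filtration is used in higher dimensions in \cite[Section~9]{BCGM}, and a corresponding handle decomposition appears in \cite{LC}. Taking co-cores as cells, so as to get the torsion along with the homology, is the idea of \cite{MS}, and in the absolute case our cells are theirs. The vanishing of the higher homology of handlebodies also drives the exact sequences of \cite{FM,MS}, and we compute the intersection forms by their push-off method. Our contribution is the symmetric formulation and the single argument it allows.
\medskip

We use one notion of compression body in all dimensions, and we ignore corners.

\begin{definition}
A connected manifold $Z$ is a \emph{compression body over} a compact submanifold $S\subset\partial Z$ if it is obtained from a collar $S\times[0,1]$ of $S=S\times\{0\}$ by attaching $1$--handles to $S\times\{1\}$. A \emph{$1$--handlebody} is a ball with $1$--handles attached.
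\end{definition}

In \cite{MS}, the collar is pinched along $\partial S\times[0,1]$. This does not change the pair $(Z,S)$ up to homeomorphism.

\begin{definition}\label{def:multisection}
Let $X$ be a compact oriented smooth $4$--manifold. A \emph{multisection} is a decomposition $X=X_1\cup\dots\cup X_n$, with $n\geq3$ and indices taken mod $n$, such that:
\begin{enumerate}
\item the $X_i$ and the $C_i=X_i\cap X_{i+1}$ are $1$--handlebodies of dimension $4$ and $3$ respectively;
\item $\Sigma=\bigcap_iX_i$ is a compact connected orientable surface with boundary $\Sigma\cap\partial X$, and any two non-consecutive $X_i$ meet exactly in $\Sigma$;
\item $\partial X_i=C_{i-1}\cup C_i\cup(X_i\cap\partial X)$ and $\partial C_i=\Sigma\cup(C_i\cap\partial X)$;
\item if $\partial X\neq\emptyset$, the $X_i$ and $C_i$ are compression bodies over their intersections with~$\partial X$.
\end{enumerate}
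A \emph{diagram} is a tuple $(\Sigma;c_1,\dots,c_n)$, where the curves $c_i\subset\Sigma$ bound the co-cores of the $1$--handles of $C_i$, for a structure as in (4) if $\partial X\neq\emptyset$ and as in (1) otherwise.
\end{definition}

Since $\partial C_i$ is connected, $\Sigma$ is closed only when $X$ is. In \cite{MS}, the intersections with $\partial X$ are also required to form an open book; we shall not need this.

Let $R$ be a commutative ring and $\varphi:\Z[\pi_1(X)]\to R$ a ring homomorphism. Choose a disk $\delta\subset\Int\Sigma$ that misses the curves and a point $*\in\partial\delta$, and set $\Sigma'=\Sigma\setminus\Int\delta$. The curves of $c_i$ are null-homotopic in $X$, so they define twisted homology classes. Let $L_i^\varphi$ be their span, taken in $H_1^\varphi(\Sigma,*)$ if $\partial X\ne\emptyset$ and in $H_1^\varphi(\Sigma',*)$ if $X$ is closed. If $\partial X\neq\emptyset$, let $\J_i^\varphi\subset H_1^\varphi(\Sigma',\partial\Sigma)$ be the orthogonal complement of these curves for the twisted intersection form. Consider the following sequences, written in degrees $4$ to $0$:
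\begin{gather}
0\to\bigoplus_i(L_{i-1}^\varphi\cap L_i^\varphi)\xrightarrow{\partial_2}\bigoplus_iL_i^\varphi\xrightarrow{\partial_1}H_1^\varphi(\Sigma,*)\xrightarrow{\partial_0}H_0^\varphi(*),\tag{$\Cc$}\\
H_2^\varphi(\Sigma,\Sigma')\xrightarrow{\partial_3}\bigoplus_i(\J_{i-1}^\varphi\cap\J_i^\varphi)\xrightarrow{\partial_2}\bigoplus_i\J_i^\varphi\xrightarrow{\partial_1}H_1^\varphi(\Sigma',\partial\Sigma)\to0,\tag{$\Cb$}\\
H_2^\varphi(\Sigma,\Sigma')\xrightarrow{\partial_3}\bigoplus_i(L_{i-1}^\varphi\cap L_i^\varphi)\xrightarrow{\partial_2}\bigoplus_iL_i^\varphi\xrightarrow{\partial_1}H_1^\varphi(\Sigma',*)\xrightarrow{\partial_0}H_0^\varphi(*).\tag{$\Ccl$}
\end{gather}
Here $\partial_0$ is the connecting map, and
\begin{equation}\label{eq:differentials}
\partial_1\big((x_i)_i\big)=\sum_ix_i,\qquad \partial_2\big((x_i)_i\big)=(x_i-x_{i+1})_i,\qquad \partial_3[\delta]=([\partial\delta])_i,
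\end{equation}
where $[\delta]$ generates $H_2^\varphi(\Sigma,\Sigma')\cong R$. The sign of $\partial_3$ is immaterial. The first statement gathers Theorems 3.9, 4.9 and 6.4 of \cite{MS}.

\begin{theo}[Theorem~\ref{thm:main}]
If $\partial X\neq\emptyset$, then $\Cc$ computes $H_*^\varphi(X)$ and $\Cb$ computes $H_*^\varphi(X,\partial X)$. If $X$ is closed, then $\Ccl$ computes $H_*^\varphi(X)$. All three are complexes of free $R$--modules. When $R$ is a field, each has an explicit basis in which it gives the corresponding Reidemeister torsion, for every homology basis.
\end{theo}

The second statement gathers Theorems 5.1, 5.3 and 6.6 of \cite{MS}. It includes the closed case. Sign conventions are fixed in Section~\ref{sec:forms}.

\begin{theo}[Theorem~\ref{thm:forms}]
If $h_1\in H_2^\varphi(X)$ and $h_2\in H_2^\varphi(X,\partial X)$ are given by cycles $(x_i)_i$ and $(y_i)_i$, then
\[\langle h_1,h_2\rangle_X^\varphi=\sum_{1\leq i<j\leq n}\langle x_i,y_j\rangle_\Sigma^\varphi.\]
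If $h_1$ and $h_2$ have degrees $1$ and $3$, one being absolute and the other relative, and are given by classes $a$ and $b$ on the surface, then $\langle h_1,h_2\rangle_X^\varphi=\langle a,b\rangle_\Sigma^\varphi$.
\end{theo}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} collects standard facts. The three complexes are obtained in Section~\ref{sec:homology} and the intersection forms in Section~\ref{sec:forms}. Section~\ref{sec:example} contains an example.

\subsection*{Convention}
We write $Y=C_1\cup\dots\cup C_n$. As usual, the pieces are arranged radially: $\Sigma$ has a tubular neighborhood $D\times\Sigma$, with $D$ a disk, which meets $C_i$ in $\rho_i\times\Sigma$ for a radius $\rho_i$ of $D$. Polyhedra refer to a smooth triangulation of $X$ compatible with the subsets under consideration.

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Twisted homology and Reidemeister torsion}
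For compact polyhedra $Q\subset P\subset X$, with preimages $\widehat Q\subset\widehat P$ in the universal cover of $X$, the module $H_*^\varphi(P,Q)$ is the homology of $C_*(\widehat P,\widehat Q)\otimes_{\Z[\pi_1(X)]}R$. When $R$ is a field and $h$ is a basis of this homology, $\tau^\varphi(P,Q;h)\in R^\times/\pm\varphi(\pi_1(X))$ is the torsion of this complex in a basis of lifted cells, see \cite{Mi,Tu}.

\subsection{Cellular filtrations}\label{sub:cellular}
Call a filtration $F_{-1}\subset F_0\subset\dots\subset F_m$ by compact polyhedra of $X$ \emph{cellular} if each $F_k$, $k\geq0$, collapses onto $F_{k-1}$ with finitely many $k$--cells attached. We use the cellular homology theorem in the following form, see \cite[\S5 and \S9]{Mi}.

\smallskip
\emph{For a cellular filtration, $H_k^\varphi(F_k,F_{k-1})$ is free on the $k$--cells. With the connecting maps as differentials, these modules form a complex whose homology is $H_*^\varphi(F_m,F_{-1})$. If $R$ is a field, the torsion of this complex in the basis of cells is $\tau^\varphi(F_m,F_{-1};h)$, for every homology basis $h$.}

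\subsection{The equivariant intersection form}
Let $\bar\varphi(g)=\varphi(g^{-1})$ for $g\in\pi_1(X)$. Two transverse cycles of complementary dimensions, twisted by $\varphi$ and $\bar\varphi$ respectively, are paired by summing over their intersection points the sign times the product of the two coefficients. This defines $\langle\cdot,\cdot\rangle_X^\varphi$ and $\langle\cdot,\cdot\rangle_\Sigma^\varphi$ for every $R$. If an involution of $R$ exchanges $\varphi$ and $\bar\varphi$, conjugating the second argument gives the usual sesquilinear forms. We omit the bar on second arguments from the notation.

\section{The twisted homology groups and torsion}\label{sec:homology}

Move $*$ slightly off $\delta$, which changes none of the modules above. Thicken a small disk of $\Sigma$ around $*$, and the disk $\delta$, to disjoint closed $4$--balls $\beta_*$ and $\beta_\delta$, by taking their products with a small disk centered at $0\in D$. Define the two \emph{ends} $A$ and $B$ as follows.
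\[
\begin{array}{l|cc}
 & A & B\\ \hline
\text{absolute case} & \beta_* & \partial X\\
\text{relative case} & \partial X & \beta_\delta\\
\text{closed case} & \beta_* & \beta_\delta
\end{array}
\]
Let $\cX$ be the closure of $X\setminus(A\cup B)$, and write $\check P=P\cap\cX$ for $P\subset X$. The \emph{pieces} are $\cS$, the $\cC_i$ and the $\cX_i$.

\begin{lemma}\label{lem:ends}
Every piece $Z$ is a compression body over $Z\cap A$, and also over $Z\cap B$.
\end{lemma}

\begin{proof}
The surface $\cS$ is a connected cobordism between two non-empty unions of circles, so it can be built from either side with no $0$-- or $2$--handles.

Any other piece is a $C_i$ or an $X_i$ with one or two dents made in its boundary, away from $\partial X$. The dents change nothing up to homeomorphism. For the end $\partial X$, the claim is therefore Definition~\ref{def:multisection}(4). An end which is a ball meets $Z$ in a disk of codimension $0$ in $\partial Z$. Now $Z$ is a $1$--handlebody with connected boundary, so after an isotopy this disk lies on the $0$--handle, away from the $1$--handles. The $0$--handle is then the required collar.
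\end{proof}

Fix two such structures on each piece, and call the co-cores of their $1$--handles the \emph{$A$--co-cores} and the \emph{$B$--co-cores}. No compatibility between these structures is required. In general position, a co-core of $\cC_i$ meets $\cS$ in a curve or a union of arcs, which we call its \emph{trace}. Set
\[H=H_1^\varphi(\cS,\cS\cap A),\]
and let $V_i\subset H$ be spanned by the traces of the $B$--co-cores of $\cC_i$. Filter $X$ by
\[F_{-1}=A\cap\partial X,\quad F_0=A,\quad F_1=A\cup\cS,\quad F_2=A\cup\check Y,\quad F_3=A\cup\cX,\quad F_4=X.\]

\begin{proposition}\label{prop:complex}
This filtration is cellular. In degrees $3,2,1$, its cells are the $B$--co-cores of the pieces and its complex is
\[\bigoplus_i(V_{i-1}\cap V_i)\xrightarrow{\partial_2}\bigoplus_iV_i\xrightarrow{\partial_1}H,\]
with $\partial_1,\partial_2$ as in \eqref{eq:differentials}. Moreover, $V_i$ is the orthogonal complement of the traces of the $A$--co-cores of $\cC_i$.
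\end{proposition}

\begin{proof}
\emph{The end $B$.} If $Z$ is a piece of dimension $k+1$, then $Z\cap F_{k-1}$ is the closure of $\partial Z\setminus B$. Turned upside down, the structure over $Z\cap B$ builds $Z$ from a collar of $Z\cap F_{k-1}$ with $k$--handles, whose cores are the $B$--co-cores. So $Z$ collapses onto the union of $Z\cap F_{k-1}$ and these $k$--cells. Distinct pieces of dimension $k+1$ meet only in $F_{k-1}$. If $A$ is a ball, it collapses to a $0$--cell, and if $B$ is a ball, it is a $4$--cell. Hence the filtration is cellular. For $k=1,2,3$, its module of degree $k$ is the direct sum, over the pieces of dimension $k+1$, of the free modules
\[M(Z)=H_k^\varphi(Z,Z\cap F_{k-1}).\]
In particular, $M(\cS)=H$.

\emph{The end $A$.} The same collapses show that the $Z\cap F_j$, $j\geq0$, form a cellular filtration of the pair $(Z,Z\cap A)$. Its complex is the subcomplex made of the modules of the pieces contained in $Z$. For $Z=\cC_i$ and $Z=\cX_i$, these subcomplexes are
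\[0\to M(\cC_i)\to H\qquad\text{and}\qquad0\to M(\cX_i)\to M(\cC_{i-1})\oplus M(\cC_i)\to H.\]
Since $Z$ is a compression body over $Z\cap A$, the pair has homology in degree $1$ only, so both sequences are exact. The first sends each co-core to its trace, and identifies $M(\cC_i)$ with $V_i$. The second then identifies $M(\cX_i)$ with the kernel of the sum map $V_{i-1}\oplus V_i\to H$, which is
\[\{(-x,x)\mid x\in V_{i-1}\cap V_i\}.\]
With $x$ as the coordinate on $M(\cX_i)$, the differentials are those of \eqref{eq:differentials}.

Finally, the first subcomplex gives $H/V_i=H_1^\varphi(\cC_i,\cC_i\cap A)$. This module is free on the $1$--handles of $\cC_i$ over $A$, and the coordinates of a cycle are its intersection numbers with the $A$--co-cores. For a cycle in $\cS$, these are its intersection numbers with their traces.
\end{proof}

\begin{theorem}\label{thm:main}
In the absolute, relative and closed cases, the cellular complex of the filtration is $\Cc$, $\Cb$ and $\Ccl$ respectively. Hence these are complexes of free $R$--modules which compute the twisted homology of $X$, of $(X,\partial X)$ and of $X$ respectively. If $R$ is a field, they compute the corresponding torsion in the basis of cells, for every homology basis.
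\end{theorem}

\begin{proof}
In the absolute and closed cases, take the disks bounded by $c_i$ as the $B$--co-cores of $\cC_i$. By excision, $H$ is $H_1^\varphi(\Sigma,*)$ or $H_1^\varphi(\Sigma',*)$ respectively, and $V_i=L_i^\varphi$. The $0$--cell gives the term $H_0^\varphi(*)$ and the map $\partial_0$.

In the relative case, take the same disks as the $A$--co-cores. Then $H=H_1^\varphi(\Sigma',\partial\Sigma)$, and $V_i=\J_i^\varphi$ by the last assertion of Proposition~\ref{prop:complex}. There is no $0$--cell.

In the relative and closed cases, it remains to find the boundary of the $4$--cell $B$. Up to sign, its component in $M(\cX_1)$ is $\partial B\cap X_1$, which is sent to $\partial B\cap C_1$ in $M(\cC_1)$, and then to $\partial\delta$ in $H$. So its first coordinate is $[\partial\delta]$, for a suitable orientation and lift of $B$. As it lies in $\ker\partial_2$, all its coordinates are equal. Identifying $[B]$ with $[\delta]$ gives $\partial_3$.

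The remaining assertions follow from Section~\ref{sub:cellular}.
\end{proof}

\begin{remark}
The basis of cells consists of $*$ in degree $0$ and $\delta$ in degree $4$. In degree $1$, it is a bouquet of loops onto which $\Sigma$ (or $\Sigma'$, if $X$ is closed) collapses, or in the relative case a system of arcs cutting $\Sigma$ into a disk. In degree $2$, it consists of the traces of the $B$--co-cores, which are the curves $c_i$ in the absolute and closed cases.

One need not locate the co-cores, in degree $3$ or elsewhere, to compute the torsion. For a piece $Z$, let $\Lambda=\Z[H_1(Z;\Z)]$. The identification of $M(Z)$ with $H$, $V_i$ or $V_{i-1}\cap V_i$ took place inside $Z$. It therefore holds with coefficients in $\Lambda$, compatibly with the map $\Lambda\to R$ induced by $\varphi$. As $H_1(Z;\Z)$ is free abelian, the units of $\Lambda$ are $\pm H_1(Z;\Z)$. The determinant of a change of $\Lambda$--basis is thus sent into $\pm\varphi(\pi_1(X))$, and \emph{any $\Lambda$--basis of this module may replace the co-cores of $Z$.}

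This covers the bases of double curves and arcs in \cite{MS}. If $(c_{i-1},c_i)$ happens to be in standard position, $V_{i-1}$ has a basis with two kinds of members: double curves or arcs, which lie in $V_i$, and curves having a dual in $c_i$ that meets them once and misses the other members. Since $V_i$ is orthogonal to $c_i$, the members of the first kind form a $\Lambda$--basis of $V_{i-1}\cap V_i$.
\end{remark}

\section{Intersection forms}\label{sec:forms}

Orient $D$ so that $\rho_1,\dots,\rho_n$ occur clockwise, and orient $\Sigma$ so that $N=D\times\Sigma$ has the orientation of $X$. Orient $\rho_i$ from its endpoint $p_i\in\partial D$ to the center. A cycle of degree $3$ in any of our complexes has equal coordinates. We let an element $b$ of $\bigcap_iL_i^\varphi$ or $\bigcap_i\J_i^\varphi$ stand for the cycle $(-b,\dots,-b)$.

The cycles of degree $1$, and the coordinates of the cycles of degree $2$ and $3$, define classes in $H_1^\varphi(\Sigma,\partial\Sigma)$ in the relative case. In the other cases they lie in $\ker\partial_0$, so they define classes in $H_1^\varphi(\Sigma)$. We pass to these classes, which does not affect intersection numbers.

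\begin{theorem}\label{thm:forms}
If $h_1\in H_2^\varphi(X)$ and $h_2\in H_2^\varphi(X,\partial X)$ are given by $(x_i)_i$ and $(y_i)_i$, then $\langle h_1,h_2\rangle_X^\varphi=\sum_{i<j}\langle x_i,y_j\rangle_\Sigma^\varphi$. If $(h_1,h_2)$ lies in $H_1^\varphi(X)\times H_3^\varphi(X,\partial X)$ or in $H_1^\varphi(X,\partial X)\times H_3^\varphi(X)$ and is given by $(a,b)$, then $\langle h_1,h_2\rangle_X^\varphi=\langle a,b\rangle_\Sigma^\varphi$.
\end{theorem}

\begin{proof}
A cellular cycle of degree $k=1,2,3$ comes from $H_k^\varphi(F_k,F_{-1})$. Contracting the ball $A$, or excising $A=\partial X$, we represent it by an absolute or relative cycle in $\Sigma$, $Y$ or $X$ respectively. By the proof of Proposition~\ref{prop:complex}, its coordinates are found by repeatedly taking the part of a chain that lies in one piece and then its boundary, until $\Sigma$ is reached. These operations commute with restriction to $N$ modulo $\partial D\times\Sigma$.

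Relative to $\partial D$, the homology of $\bigcup_i\rho_i$ is free on the $\rho_i$, and that of $D$ is free on $[D]$. The sector of $D$ between $\rho_{i-1}$ and $\rho_i$ has relative boundary $\rho_{i-1}-\rho_i$. By the K\"unneth formula, the classes given by $a$, $(x_i)_i$ and $b$ therefore restrict to
\[\{0\}\times a,\qquad\sum_i\rho_i\times x_i\qquad\text{and}\qquad D\times b.\]
The first and the last have intersection number $\langle a,b\rangle_\Sigma^\varphi$, which proves the second assertion.

For the first assertion, move the representative of $h_2$ by a small isotopy of $X$ that rotates $D$ counterclockwise and pushes each $C_j$ into $X_j$. Let $q_j$ be the image of $p_j$. The image of $Y$ meets $Y$ only in $\Sigma$, so the intersection number can be computed from the restrictions to $N$, taken relative to $\bigcup_i\{p_i\}\times\Sigma$ and $\bigcup_j\{q_j\}\times\Sigma$ respectively, the second also relative to $\partial X$. Choose $u,v\in\partial D$ so that
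\[u,\ v,\ q_1,\ p_1,\ \dots,\ q_n,\ p_n\]
occur clockwise. Since $\sum_ix_i=0$ and $\sum_jy_j=0$, we may represent the $x_i$, and likewise the $y_j$, by cycles with sum zero, and then move the common endpoint of the radii. The two restrictions become
\[\sum_i[p_i,u]\times x_i\qquad\text{and}\qquad\sum_j[q_j,v]\times y_j.\]
The chords $[p_i,u]$ and $[q_j,v]$ cross exactly when $i<j$, and then with sign $-1$. Exchanging the two middle factors, both of dimension $1$, gives another sign $-1$. So this crossing contributes $\langle x_i,y_j\rangle_\Sigma^\varphi$.
\end{proof}

\section{Sample calculation}\label{sec:example}

Let $\Sigma$ be an annulus, and cut $X=D\times\Sigma\cong S^1\times B^3$ along $n$ radii of $D$. All the $c_i$ are empty. Let $R=\Z[t^{\pm1}]$ and let $\varphi$ send the core of $\Sigma$ to $t$.

With $B=\partial X$, the $\cC_i$ have no $B$--co-cores, so $V_i=0$ and $\Cc$ reduces to $R\xrightarrow{t-1}R$ in degrees $1$ and $0$. The only non-zero homology is $H_0^\varphi(X)=R/(t-1)$, and the torsion over $\Q(t)$ is $(t-1)^{-1}$.

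With the ends exchanged, the $\cC_i$ have no $A$--co-cores, so $V_i=H=Re$, where $e$ is an arc across the annulus. Up to a unit, $[\partial\delta]=(t-1)e$, and $\Cb$ is
\[R\xrightarrow{(t-1,\dots,t-1)}R^n\xrightarrow{\partial_2}R^n\xrightarrow{\partial_1}R\to0.\]
The only non-zero homology is $H_3^\varphi(X,\partial X)=R/(t-1)$, and the torsion over $\Q(t)$ is $t-1$, in agreement with Poincar\'e duality.

\end{document}
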